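# Böhm's Theorem for Differential and Difference λ-Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Böhm's separation theorem for the untyped differential λ-calculus with non-negative coefficients: two normal terms are either convertible, or some applicative context sends them to different multiples of the identity. The same holds for a calculus of finite differences, and for a calculus with a generic infinitesimal step which we introduce. For terms whose Böhm trees are infinite but finitely branching, inseparability coincides with equality in a weighted relational model. We also determine which normal terms of the difference λ-calculus are separable, and prove a simply-typed separation theorem which says exactly which classes of differential λ-categories are complete.

## 1. Introduction

The differential λ-calculus of Ehrhard and Regnier [ER03] adds linear combinations and a derivative to the λ-calculus. Alvarez-Picallo and Ong [AO20] generalised it to the difference λ-calculus $\lambda_\varepsilon$, in which a formal infinitesimal $\varepsilon$ lets one operator stand for both derivatives and finite differences. The equations of these calculi are sound for their intended models, but soundness does not tell us which further equations could be added.

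For the pure λ-calculus three classical theorems answer this question. Böhm [Böh68] showed that distinct βη-normal forms can be separated by a context. Hyland [Hyl76] and Wadsworth [Wad76] extended this to infinite Böhm trees, and matched inseparability with equality in Scott's model. Statman [Sta82] proved a simply-typed analogue, which yields a criterion for a Cartesian closed category to be complete [Sim95, DP00].

With derivatives, only parts of this picture have been available. Mazza and Pagani [MP07] proved separation for differential interaction nets without promotion, which excludes ordinary application. Manzonetto and Pagani [MP11] allow ordinary application but take sums to be idempotent, and then separation holds only up to equality of Taylor expansions. In that setting the relational model is fully abstract once tests are added to the language [BCEM12], and is not fully abstract without them [Bre13]. Separation is also known for the probabilistic λ-calculus [Lev18, CP18], which has weighted sums but no derivative. Finally, Plotkin [Plo20] proved that the rules of partial differentiation are maximal for expressions with first-order function variables.

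Here we prove analogues of all three classical theorems, with ordinary application and non-idempotent sums:

- Normal terms that are not convertible can be sent to $c\,\mathbf I$ and $c'\,\mathbf I$, where $\mathbf I=\lambda x.x$ and $c\ne c'$ (Theorem 5.6).
- Finitely branching terms can be so separated exactly when a weighted relational model distinguishes them (Theorem 5.8).
- Any two simply-typed terms that are not convertible can be so separated (Theorem 6.1).

The results hold for derivatives, for finite differences and for a generic step, and the separating contexts contain neither derivatives nor infinitesimals. We need a new calculus for the generic step because $\lambda_\varepsilon$ turns out to prove $\varepsilon^2=\varepsilon$. Separability in $\lambda_\varepsilon$ itself is characterised in Theorem 5.10.

The proof first flattens higher-order terms into first-order ones, and then separates those by polynomial maps which the calculus can define. The flattening combines Böhm's use of tuples with the indexing of variables by levels familiar from normalisation by evaluation [BS91]. The use of interpolation, and the passage from real to natural coefficients, follow Plotkin [Plo20].

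## 2. Calculi of Differences

### 2.1. Conversion

Fix a commutative semiring $R$ and an element $\varepsilon\in R$. The term $\mathrm D_k(s)\cdot u$ below stands for the function $x\mapsto (s(x+\varepsilon^k u)-s(x))/\varepsilon^k$. Difference quotients with a variable step are the basis of the analysis developed in [BGN04], and a categorical framework covering derivatives and finite differences appears in [EW26].

**Definition 2.1.** **Terms** are given, up to α-equivalence, by
$$s,t,u,e ::= x \mid \lambda x.t \mid s\,t \mid \mathrm D_k(s)\cdot u \mid 0 \mid s+t \mid c\,t \qquad (k\ge1,\ c\in R).$$
Suppose $x$ is not free in $u$, and write $t^+$ for $t[x+\varepsilon^k u/x]$. The **differential substitution** $t'=\frac{\partial_k t}{\partial x}(u)$ commutes with $0$, sums, scalars and abstractions, and satisfies $x'=u$, $y'=0$ for $y\neq x$, and
$$
\begin{aligned}
(s\,e)' &= (\mathrm D_k(s)\cdot e')\,e+s'\,e^+,\\
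(\mathrm D_j(s)\cdot e)' &= \mathrm D_j(s')\cdot e^+ +\mathrm D_{j+k}(s)\cdot e'+\varepsilon^j\,\mathrm D_j(\mathrm D_{j+k}(s)\cdot e')\cdot e .
\end{aligned}
$$

**Definition 2.2.** **Conversion**, written $=$, is the least congruence for which terms form an $R$-module, the constructs $\lambda x.t$, $t\,e$ and $\mathrm D_k(t)\cdot e$ are $R$-linear in $t$, the rules β and η hold, and
$$
\begin{aligned}
&\text{(D1)}& \mathrm D_k(s)\cdot 0&=0\\
&\text{(D2)}& \mathrm D_k(s)\cdot(t+e)&=\mathrm D_k(s)\cdot t+\mathrm D_k(s)\cdot e+\varepsilon^k\,\mathrm D_k(\mathrm D_k(s)\cdot t)\cdot e\\
&\text{(D3)}& \mathrm D_k(s)\cdot(\varepsilon t)&=\varepsilon\,\mathrm D_{k+1}(s)\cdot t\\
&\text{(D4)}& \mathrm D_j(\mathrm D_k(s)\cdot t)\cdot e&=\mathrm D_k(\mathrm D_j(s)\cdot e)\cdot t\\
&\text{(D5)}& s\,(t+\varepsilon^k e)&=s\,t+\varepsilon^k(\mathrm D_k(s)\cdot e)\,t\\
&(\partial)& \mathrm D_k(\lambda x.t)\cdot u&=\lambda x.\tfrac{\partial_k t}{\partial x}(u).
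\end{aligned}
$$
A **theory** is a congruence containing conversion.

We consider three instances.

- The **differential λ-calculus** $\lambda_0$. Here $R$ is any subsemiring of $\mathbb R_{\ge0}$ and $\varepsilon=0$. We add the equations $\mathrm D_k=\mathrm D_1$ and $\mathrm D_1(s)\cdot(c\,t)=c\,\mathrm D_1(s)\cdot t$. This is the calculus of [ER03] with η, in the syntax of [BEM10].
- The **finite difference calculus** $\lambda_1$. Here $R=\mathbb N$ and $\varepsilon=1$, so (D3) makes all the $\mathrm D_k$ equal.
- The **generic calculus** $\lambda_{\mathrm{gen}}$. Here $R$ is the polynomial semiring $\mathbb N[\varepsilon]$.

In each case we regard $R$ as a subsemiring of $\mathbb R_{\ge0}$, with $\varepsilon$ equal to a real number $h$. This is $0$, $1$, or a fixed positive transcendental, respectively. Statements apply to all three calculi unless we say otherwise.

**Example 2.3.** We have $(\mathrm D_k(\lambda x.\,x\,(x\,y))\cdot\mathbf I)\,0=\varepsilon^k y$. The indices therefore cannot be dropped without making $\varepsilon$ idempotent.

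**Lemma 2.4.** *If $x$ is not free in $t$, then $\frac{\partial_k t}{\partial x}(u)=0$. Conversion is preserved by substitution and by differential substitution.*

*Proof.* The first claim follows by induction on $t$, using (D1) and linearity. For the second, note that $t[e/x]=(\lambda x.t)\,e$ and $\frac{\partial_k t}{\partial x}(u)=(\mathrm D_k(\lambda x.t)\cdot u)\,x$. ∎

### 2.2. Arguments

It is convenient to group an application with the derivatives that precede it.

**Definition 2.5.** An **argument** $A$ consists of a finite multiset of pairs $(k_1,u_1),\dots,(k_r,u_r)$ and a term $t$. The $u_i$ are its **directions**, $t$ is its **base point**, and together they are its **components**. We write
$$s\langle A\rangle=\big(\mathrm D_{k_r}(\cdots \mathrm D_{k_1}(s)\cdot u_1\cdots)\cdot u_r\big)\,t .$$
The order of the pairs is immaterial by (D4). The argument is **canonical** over a set $B$ of terms if every direction belongs to $B$ and:

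- in $\lambda_0$, all $k_i$ are $1$ and $t$ is an $R$-combination of elements of $B$;
- in $\lambda_1$, all $k_i$ are $1$ and $t$ is $0$;
- in $\lambda_{\mathrm{gen}}$, $t$ is an $\mathbb N$-combination of elements of $B$.

**Lemma 2.6.** *If the components of $A$ are $R$-combinations of elements of $B$, then $s\langle A\rangle=\sum_j c_j\,s\langle A_j\rangle$ with each $A_j$ canonical over $B$. The same equation holds for every $s$, and with any terms in place of the elements of $B$.*

*Proof.* The operators $X_{k,u}:s\mapsto\mathrm D_k(s)\cdot u$ are linear and commute. By (D1)–(D3),
$$X_{k,0}=0,\qquad X_{k,t+e}=X_{k,t}+X_{k,e}+\varepsilon^kX_{k,t}X_{k,e},\qquad X_{k,\varepsilon t}=\varepsilon X_{k+1,t}.$$
In $\lambda_0$ we also have $X_{k,ct}=cX_{k,t}$, and in the other calculi every scalar is a sum of powers of $\varepsilon$. So each direction contributes a polynomial in the operators $X_{j,b}$ with $b\in B$.

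Rule (D5) reads $s\,(t+\varepsilon^kb)=((1+\varepsilon^kX_{k,b})s)\,t$. It removes from the base point every summand $\varepsilon^kb$ with $k\ge1$, which in $\lambda_1$ means every summand. None of these steps inspects $s$ or the elements of $B$. ∎

A **linear context** is a context of the form $E[a]=c\,(a\,e_1\cdots e_p)$. We write $E[A]$ for the result of applying $E$ to each component of $A$. Linear contexts obey a chain rule without correction terms.

**Lemma 2.7.** *Let $a_1,\dots,a_m$ be distinct variables that are not free in $g$, $f$, $\vec e$ or the linear contexts $E_i$. If*
$$g\,a_1\cdots a_m\,\vec e=f\,E_1[a_1]\cdots E_m[a_m],$$
*then for all arguments $A_1,\dots,A_m$,*
$$g\langle A_1\rangle\cdots\langle A_m\rangle\,\vec e=f\langle E_1[A_1]\rangle\cdots\langle E_m[A_m]\rangle .$$

*Proof.* We may assume that the $a_i$ are not free in the arguments. Consider an equation $g\,a\,\vec p=f\,E[a]\,\vec q$ in which $a$ is free only where shown. Applying $\frac{\partial_k}{\partial a}(u)$ to both sides gives, by Lemma 2.4,
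$$(\mathrm D_k(g)\cdot u)\,a\,\vec p=(\mathrm D_k(f)\cdot E[u])\,E[a]\,\vec q .$$
This is an equation of the same form. Repeat for each direction of an argument $A$, and then substitute its base point for $a$. The result is $g\langle A\rangle\,\vec p=f\langle E[A]\rangle\,\vec q$. Now do this for $a_1,\dots,a_m$ in turn. ∎

### 2.3. Normal Terms and Simple Types

**Definition 2.8.** **Normal** terms $p$ and **neutral** terms $n$ are given by
$$p::=n\mid\lambda x.p\mid 0\mid p+p\mid c\,p,\qquad n::=x\mid n\,p\mid\mathrm D_k(n)\cdot p\mid0\mid n+n\mid c\,n .$$

Both classes are closed under substitution of a neutral term for a variable. By induction, they are therefore closed under differential substitution whose direction is a variable.

Simple types are assigned as usual. Every type has $0$, sums and scalars, and $\mathrm D_k(s)\cdot u:\sigma\to\tau$ whenever $s:\sigma\to\tau$ and $u:\sigma$. Typed conversion uses only well-typed instances of the rules, so it implies untyped conversion. We use $o$ for a base type. The next proof follows the method of [JM03].

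**Lemma 2.9.** *Every simply-typed term is convertible to a normal term with no new free variables. In particular, a term of type $o$ whose only free variable is $w:o$ is convertible to $c\,w$ for some $c\in R$.*

*Proof.* We show by induction on $\sigma$ that, for normal $p$ and normal $q:\sigma$, the following terms are convertible to normal terms:

- (a) $p[q/x]$, where $x:\sigma$;
- (b) $p\,q$ and $\mathrm D_k(p)\cdot q$, where $p:\sigma\to\tau$.

Claim (b) follows from (a) at the same type. By linearity, $p$ is neutral or an abstraction $\lambda x.p_0$. In the second case $p\,q=p_0[q/x]$, and $\mathrm D_k(p)\cdot q=\lambda x.\big(\frac{\partial_k p_0}{\partial x}(y)\big)[q/y]$ for a fresh $y:\sigma$.

For (a), call a type a suffix if it is obtained from $\sigma$ by removing zero or more leading argument types. We use induction on $p$, proving also that $p[q/x]$ is convertible to a neutral term when $p$ is neutral and its type is not a suffix. The only cases to examine are $n\,p_1$ and $\mathrm D_k(n)\cdot p_1$ with $n:\rho\to\tau$. If $\rho\to\tau$ is not a suffix, then $n[q/x]$ is convertible to a neutral term, and so is the whole. Otherwise $\rho$ is smaller than $\sigma$, so (b) applies, and the type of the whole is again a suffix.

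The first statement now follows from (b) by induction on terms. A normal term of type $o$ is a combination of neutral terms headed by free variables, which gives the second. ∎

## 3. Semantics

Separation would be vacuous if different multiples of $\mathbf I$ were convertible. We rule this out with the weighted relational model [LMMP13] of the reflexive object of [BEM07], in which we interpret $\mathrm D_k$ by difference quotients.

Let $U$ be the least set containing an element $*$ and every pair $(m,\beta)$, where $m$ is a finite multiset over $U$ and $\beta\in U$, subject to $([\,],*)=*$. Each element of $U$ is then such a pair in exactly one way.

A **family** $a=(a_\beta)_{\beta\in U}$ consists of formal power series with coefficients in $[0,\infty]$, where $0\cdot\infty=0$. The indeterminates include $x_\alpha$ for each variable $x$ and each $\alpha\in U$. We write $a^m=\prod_{\alpha\in m}a_\alpha$, and $\#m$ for the number of elements of $m$.

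**Definition 3.1.** The family $[\![t]\!]$ is defined by $[\![x]\!]_\beta=x_\beta$, by taking linear combinations pointwise, and by the operations
$$
\begin{aligned}
(\lambda x.a)_{(m,\beta)}&=\text{the coefficient of }x^m\text{ in }a_\beta,\\
(a\,b)_\beta&=\textstyle\sum_m a_{(m,\beta)}\,b^m,\\
(\mathrm D_k(a)\cdot b)_{(n,\beta)}&=\textstyle\sum_{m\ne[\,]}\binom{n+m}{m}\,h^{k(\#m-1)}\,a_{(n+m,\beta)}\,b^m .
\end{aligned}
$$
Here $\binom{n+m}{m}$ is the product over $\alpha\in U$ of the binomial coefficients of the multiplicities, and $0^0=1$.

The last clause says that
$$\big((\mathrm D_k(a)\cdot b)\,c\big)_\beta=\sum_m a_{(m,\beta)}\,\frac{(c+h^kb)^m-c^m}{h^k}.\tag{1}$$
Each quotient is to be expanded as a polynomial with natural coefficients in $h^k$ and the entries of $b$ and $c$. It therefore makes sense when $h=0$, and when some coefficients are infinite.

**Proposition 3.2.** *Convertible terms have the same interpretation. Moreover, $[\![c\,\mathbf I]\!]=[\![c'\,\mathbf I]\!]$ only if $c=c'$.*

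*Proof.* By induction, substitution of terms is interpreted by substitution of series, which gives β. Linearity, η and the additional rules of $\lambda_0$ can be read off the definition.

For $(\partial)$ it suffices to show that $[\![t']\!]$ is the formal difference quotient of $[\![t]\!]$ in $x$, along $[\![u]\!]$, with step $h^k$. We do this by induction on $t$. Each inductive step, and each of (D1)–(D5), is an identity between families built from operations that preserve directed suprema. So we need only check it for families with finitely many non-zero coefficients, all finite. These are real polynomial maps, and for $h>0$ we may subtract and divide.

Rules (D1)–(D5) are then elementary identities of difference quotients. For the inductive steps put $r=h^k$, so that $s^+=s+rs'$ and $e^+=e+re'$. By (D5),
$$s^+e^+-s\,e=r\,s'e^++r\,(\mathrm D_k(s)\cdot e')\,e .$$
By (D2), (D3) and (D4),
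$$\mathrm D_j(s^+)\cdot e^+-\mathrm D_j(s)\cdot e=r\,\mathrm D_j(s')\cdot e^++r\,\mathrm D_{j+k}(s)\cdot e'+r\,h^j\,\mathrm D_j(\mathrm D_{j+k}(s)\cdot e')\cdot e .$$
Dividing by $r$ gives the clauses of Definition 2.1. Both sides of each identity are polynomial in $h$, so the identities also hold at $h=0$.

Finally, $[\![c\,\mathbf I]\!]_{([*],*)}=c$. ∎

For infinite Böhm trees we need to know that each coefficient depends on a bounded part of the tree. Set $|{*}|=0$ and $|(m,\beta)|=|\beta|+\sum_{\alpha\in m}(1+|\alpha|)$. The **weight** of a monomial is the sum of $1+|\alpha|$ over its factors $x_\alpha$. The weight of its coefficient in $a_\beta$ is this number plus $|\beta|$. Write $a\equiv_n b$ if $a$ and $b$ agree on all coefficients of weight less than $n$.

**Lemma 3.3.** *The relation $\equiv_n$ is preserved by linear combinations and abstraction. Replacing the components of $y\langle A_1\rangle\cdots\langle A_m\rangle$ by $\equiv_n$-related families gives an $\equiv_{n+1}$-related result.*

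*Proof.* Abstraction rearranges coefficients without changing their weights. The $\beta$-th series of $y\langle A_1\rangle\cdots\langle A_m\rangle$ is a sum of scalar multiples of products $y_\gamma\prod_j(t_j)_{\alpha_j}$. Here each $t_j$ is a component, $\gamma=(n_1,(\dots(n_m,\beta)))$, and the $\alpha_j$ enumerate $n_1+\dots+n_m$. Since $|\gamma|>|\alpha_j|$, a coefficient of such a product uses only coefficients of strictly smaller weight from the $t_j$. ∎

## 4. Separating First-Order Terms

**Definition 4.1.** Fix a supply of variables $f$, each with an arity $m\ge0$. A **first-order term** is an $R$-combination of terms $f\langle A_1\rangle\cdots\langle A_m\rangle$ whose components are first-order terms. Inductively, such a summand is **basic** if each $A_i$ is canonical over the set of basic terms. A **canonical form** is an $R$-combination of basic terms. We identify terms that differ only in the order of directions or in how a formal linear combination is written.

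By linearity and Lemma 2.6, applied from the inside out, every first-order term is convertible to a canonical form.

Suppose each variable $f$ of arity $m$ is assigned a polynomial map $F_f:(\mathbb R^d)^m\to\mathbb R^d$. A first-order term $S$ then has a value $\mathrm{val}_F(S)\in\mathbb R^d$. We compute it by reading $\mathrm D_k$ as the difference quotient with step $h^k$, or as the directional derivative if $h=0$.

**Lemma 4.2.** *If $S$ and $T$ are distinct canonical forms, then $\mathrm{val}_F(S)\ne\mathrm{val}_F(T)$ for some $d$ and some maps $F_f$ with natural coefficients.*

*Proof.* Let $B$ be the set of basic terms occurring at any depth in $S$ or $T$, and let $\mathbb R^d$ have basis $(e_b)_{b\in B}$. A canonical argument $A$ over $B$ defines a linear functional $\mu_A:G\mapsto G\langle A\rangle$ on polynomials, once each $b$ is read as $e_b$. We claim that these functionals are linearly independent.

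Each $\mu_A$ is a finite combination of derivatives at points, so it can be applied to $v\mapsto\exp(\sum_b\xi_bv_b)$. The result is an entire function of $\xi$ whose Taylor coefficients are, up to factorials, the values of $\mu_A$ on monomials. A linear relation among the $\mu_A$ thus gives the same relation among these functions. If $A$ has base point $\sum_b c_b\,b$ and directions $(k_i,u_i)$, its function is
$$\exp\Big(\sum_b c_b\xi_b\Big)\prod_i\varphi_{k_i}(\xi_{u_i}),\qquad \varphi_k(\xi)=\frac{\exp(h^k\xi)-1}{h^k},$$
where $\varphi_k(\xi)=\xi$ if $h=0$. There are three cases.

- In $\lambda_0$ these are distinct products of an exponential and a monomial, which are linearly independent.
- In $\lambda_1$ all $c_b$ vanish. They are distinct monomials in the algebraically independent functions $\exp(\xi_b)-1$.
- In $\lambda_{\mathrm{gen}}$ the numbers $h^k$, $k\ge0$, are linearly independent over $\mathbb Q$, so the functions $\exp(h^k\xi_b)$ are algebraically independent. Hence so are the $\exp(\xi_b)$ together with the $\varphi_k(\xi_b)$ for $k\ge1$. The $c_b$ are natural numbers, so distinct arguments give distinct monomials in these functions.

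This proves the claim. It follows that the functionals $\mu_{A_1}\otimes\dots\otimes\mu_{A_m}$ are also linearly independent, so finitely many of them take any prescribed values on some polynomial. We can therefore choose real polynomial maps $F_f$ with
$$(\mu_{A_1}\otimes\dots\otimes\mu_{A_m})(F_f)=e_b\qquad\text{for every }b=f\langle A_1\rangle\cdots\langle A_m\rangle\text{ in }B.$$
By induction, $\mathrm{val}_F(b)=e_b$ for all $b\in B$. Hence $\mathrm{val}_F(S)$ and $\mathrm{val}_F(T)$ differ in some coordinate.

Now let the coefficients of the $F_f$ vary, keeping their degrees bounded. The difference in that coordinate is a non-zero real polynomial in the coefficients, so it is non-zero at some tuple of natural numbers. ∎

Polynomial maps can be programmed, with vectors represented by linear forms and multiplication by composition. Write $W$ for the type $o^d\to o$ of functions with $d$ curried arguments. For $a:W$ and $e:o$, write $a\star_j e$ for $a\,0\cdots0\,e\,0\cdots0$, with $e$ in position $j$.

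**Proposition 4.3.** *Let $S$ and $T$ be distinct canonical forms. There are $d$, $j$, closed terms $\hat F_f:W^m\to W$ and scalars $c\ne c'$ such that, for a variable $w:o$,*
$$S[\hat F/f]\star_jw=c\,w,\qquad T[\hat F/f]\star_jw=c'\,w .$$
*The terms $\hat F_f$ use only variables, abstraction, application, $0$ and $+$.*

*Proof.* Take $d$ and $F$ from Lemma 4.2, and let $j$ be a coordinate in which the values differ. For a vector $v$ put $\iota(v)=\lambda z_1\dots z_d.\sum_i v_iz_i$. Then $\iota(v)\star_ie=v_i\,e$.

Each $F_f$ is a sum of maps of the form $(v_1,\dots,v_m)\mapsto(v_{p_1})_{i_1}\cdots(v_{p_r})_{i_r}\,e_i$, where $e_i$ is a basis vector. Let $\hat F_f$ be the corresponding sum of the terms
$$\lambda a_1\dots a_m.\lambda z_1\dots z_d.\ a_{p_1}\star_{i_1}(\cdots(a_{p_r}\star_{i_r}z_i)\cdots).$$
By β and linearity,
$$\hat F_f\,\iota(v_1)\cdots\iota(v_m)=\iota(F_f(v_1,\dots,v_m)).$$

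In the model this calculation remains valid when the $v_p$ are tuples of new indeterminates. Since $\iota$ is linear, equation (1) shows that applying $\mathrm D_k(-)\cdot\iota(u)$ just before the argument $\iota(v_p)$ takes the difference quotient in $v_p$ along $u$. So for arguments $A_p$ with components in $\mathbb R_{\ge0}^d$, the model satisfies
$$\hat F_f\langle\iota A_1\rangle\cdots\langle\iota A_m\rangle=\iota\big(F_f\langle A_1\rangle\cdots\langle A_m\rangle\big).$$
By induction, $[\![S[\hat F/f]]\!]=\iota(\mathrm{val}_F(S))$.

The term $S[\hat F/f]\star_jw$ has type $o$ and no free variable other than $w$. By Lemma 2.9 it is convertible to some $c\,w$, and Proposition 3.2 gives $c=\mathrm{val}_F(S)_j$. The same applies to $T$. ∎

## 5. Separating Untyped Terms

**Definition 5.1.** Let $\mathcal T$ be a theory. Closed terms $s,t$ are **separable** modulo $\mathcal T$ if there are closed terms $\vec e$ and scalars $c\ne c'$ such that $\mathcal T$ proves $s\,\vec e=c\,\mathbf I$ and $t\,\vec e=c'\,\mathbf I$.

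The **finitely branching** terms modulo $\mathcal T$ form the largest set with the following property. Each member is equal in $\mathcal T$ to a finite $R$-combination of terms $\lambda\vec x.\,y\langle A_1\rangle\cdots\langle A_m\rangle$, with no new free variables, whose components all belong to the set.

When $\mathcal T$ is not mentioned, it is conversion.

One cannot ask for arbitrary outputs, as in Böhm's original theorem. The model is monotone, so no context sends $\mathbf I$ to $\mathbf I$ and $2\,\mathbf I$ to $0$.

### 5.1. Expansions and Skeletons

Fix numbers $L$, $N$ and $M$. For $0\le\ell\le L$, let $\vec y_\ell=y_{\ell,1},\dots,y_{\ell,N}$ be distinct variables.

**Definition 5.2.** An **expansion** of level $L+1$ is any term. An expansion of level $\ell\le L$ is an $R$-combination of terms
$$\lambda\vec y_\ell.\ y\langle A_1\rangle\cdots\langle A_m\rangle,$$
where $m\le M$, the head $y$ occurs among $\vec y_0,\dots,\vec y_\ell$, and all components are expansions of level $\ell+1$.

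The **truncation** $s^\circ$ of an expansion $s$ replaces its components of level $L+1$ by $0$. The **skeleton** $s^*$ is the first-order term obtained from $s^\circ$ by recursively replacing each term of the displayed form by $f_{y,\ell,m}\langle A_1^*\rangle\cdots\langle A_m^*\rangle$. Here $f_{y,\ell,m}$ is a new variable of arity $m$.

**Lemma 5.3.** *Let $s,t$ be closed and finitely branching modulo $\mathcal T$. For every $L$ there are $N$ and $M$ such that both are equal in $\mathcal T$ to closed expansions of level $0$.*

*Normal terms are finitely branching. For them, if $L$ is large enough, the expansions can be chosen so that every summand of level $L$ has the form $\lambda\vec y_L.\,y\,\vec y_L$.*

*Proof.* Unfold Definition 5.1 at depths $0,\dots,L$. This produces finitely many terms $\lambda x_1\dots x_n.\,y\langle A_1\rangle\cdots\langle A_m\rangle$. Choose $N$ at least as large as every such $n$, and $M$ at least as large as $N$ and every $m+N$.

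Use η to give each of these terms exactly $N$ binders. The components this adds are variables, and a variable $y$ expands in turn to $\lambda x_1\dots x_N.\,y\,x_1\cdots x_N$. Finally, rename the binders at depth $\ell$ to $\vec y_\ell$.

By linearity, a normal term is a combination of terms $\lambda\vec x.n$, where $n$ is built from a variable by ordinary and differential applications. If the last of these is differential, apply η once. The result has the shape required by Definition 5.1, and its components are variables or proper subterms of the original term. So normal terms are finitely branching, and only variables remain at a depth $L$ exceeding their size. ∎

A single context computes the skeleton of every expansion. The difficulty is that a variable does not know how many arguments it has received. We make it find out by counting a fixed supply of dummy arguments.

**Lemma 5.4.** *There are terms $\vec e$, depending only on $L,N,M$ and with only the $f_{y,\ell,m}$ free, such that $s\,\vec e=s^*$ for every closed expansion $s$ of level $0$.*

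*Proof.* Let $\mathbf K=\lambda pq.p$, $\mathbf K_*=\lambda pq.q$ and $\pi_\ell=\lambda v_0\dots v_L.v_\ell$. Write $\mathbf K^M$ for a sequence of $M$ copies of $\mathbf K$. We define terms $\hat y$ and linear contexts $E_\ell$ by downward induction on levels. Put $E_{L+1}[a]=0\cdot a$ and
$$E_\ell[a]=a\ \hat y_{\ell,1}\cdots\hat y_{\ell,N}\ \mathbf K^M\,\mathbf K_*\,\pi_\ell\qquad(\ell\le L).$$
For $y=y_{j,i}$ put $\hat y=\lambda a_1\dots a_M.\,T_0$, where $T_{M+1}=0$ and, for $0\le m\le M$,
$$
\begin{aligned}
T_m&=\lambda z.\ z\ T_{m+1}\ (\lambda g.\ g\ v_{0,m}\cdots v_{L,m}),\\
v_{\ell,m}&=\begin{cases}f_{y,\ell,m}\ E_{\ell+1}[a_1]\cdots E_{\ell+1}[a_m]&\text{if }\ell\ge j,\\ 0&\text{otherwise.}\end{cases}
\end{aligned}
$$
This is well founded, since $\hat y_{j,i}$ refers only to terms $\hat y_{\ell,i'}$ with $\ell>j$.

Let $m\le M$ and $\ell\ge j$. We claim that
$$\hat y\ a_1\cdots a_m\ \mathbf K^M\,\mathbf K_*\,\pi_\ell=f_{y,\ell,m}\ E_{\ell+1}[a_1]\cdots E_{\ell+1}[a_m].\tag{2}$$
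The first $M-m$ copies of $\mathbf K$ are bound to $a_{m+1},\dots,a_M$. The remaining $m$ copies take $T_0$ to $T_m$. Then $\mathbf K_*$ and $\pi_\ell$ select $v_{\ell,m}$, which does not mention $a_{m+1},\dots,a_M$. This proves (2).

For an expansion $s$ of level $\ell$, let $\hat s$ be the result of substituting $\hat y$ for each $y$ in $\vec y_0,\dots,\vec y_{\ell-1}$. We show that $E_\ell[\hat s]=s^*$ by downward induction on $\ell$. At level $L+1$ both sides are $0$. Otherwise we may assume by linearity that $s$ is $\lambda\vec y_\ell.\,y\langle A_1\rangle\cdots\langle A_m\rangle$. Then
$$
\begin{aligned}
E_\ell[\hat s]&=\hat y\langle\hat A_1\rangle\cdots\langle\hat A_m\rangle\ \mathbf K^M\,\mathbf K_*\,\pi_\ell&&\text{by β}\\
&=f_{y,\ell,m}\langle E_{\ell+1}[\hat A_1]\rangle\cdots\langle E_{\ell+1}[\hat A_m]\rangle&&\text{by (2) and Lemma 2.7}\\
&=s^*&&\text{by induction.}
\end{aligned}
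$$
The case $\ell=0$ is the lemma. ∎

**Lemma 5.5.** *Let $s,t$ be closed expansions of level $0$ that are not separable. Then $s^\circ=t^\circ$. If every summand of level $L$ in $s$ and $t$ has the form $\lambda\vec y_L.\,y\,\vec y_L$, then $s=t$.*

*Proof.* Convert $s^*$ and $t^*$ to canonical forms $S$ and $T$, using linearity and Lemma 2.6. Suppose these are distinct. Substituting the terms of Proposition 4.3 into Lemma 5.4, and $\mathbf I$ for $w$, gives
$$(s\,\vec e\,[\hat F/f])\star_j\mathbf I=c\,\mathbf I,\qquad (t\,\vec e\,[\hat F/f])\star_j\mathbf I=c'\,\mathbf I$$
with $c\neq c'$. This separates $s$ and $t$, so in fact $S$ and $T$ coincide.

Decode a skeleton by recursively replacing $f_{y,\ell,m}\langle A_1\rangle\cdots\langle A_m\rangle$ with $\lambda\vec y_\ell.\,y\langle A_1\rangle\cdots\langle A_m\rangle$. This sends $s^*$ to $s^\circ$ and $t^*$ to $t^\circ$. Each step in the conversion to canonical form remains valid after decoding, because abstraction is linear and Lemma 2.6 holds for arbitrary terms. So $s^\circ$ and $t^\circ$ are both convertible to the decoding of $S$.

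Under the additional hypothesis, the summands of level $L$ in the skeletons are the basic terms $f_{y,L,N}\,0\cdots0$. Conversion to canonical form leaves these intact, so we may decode them as $y$ instead. With this change, $s^*$ and $t^*$ decode to terms η-convertible to $s$ and $t$, and the same argument gives $s=t$. ∎

### 5.2. Böhm's Theorem

**Theorem 5.6.** *In each of $\lambda_0$, $\lambda_1$ and $\lambda_{\mathrm{gen}}$, two closed normal terms are separable if and only if they are not convertible. The separating arguments can be built from variables, abstraction, application, $0$ and $+$.*

*Proof.* Convertible terms are not separable, by Proposition 3.2. The converse follows from Lemmas 5.3 and 5.5, whose separating arguments have the stated form. ∎

Open terms are covered by abstracting their free variables. Thus a theory or model that distinguishes the scalar multiples of $\mathbf I$ distinguishes all non-convertible normal terms. When scalars can be divided, this becomes a dichotomy.

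**Corollary 5.7.** *Consider $\lambda_0$ with $R=\mathbb Q_{\ge0}$ or $R=\mathbb R_{\ge0}$. Any theory that identifies two non-convertible normal terms proves $x+x=x$.*

*Proof.* The theory proves $c\,x=c'x$ for some $c<c'$. If $c=0$, it proves $x=0$. Otherwise it proves $x=q\,x$ for $q=c'/c>1$, and so for every power of $q$. Choose a power $q^n>2$ and write $2=a+b\,q^n$ with $a,b\in R$ and $a+b=1$. Then $2x=a\,x+b\,q^nx=x$. ∎

Equating normal forms therefore forces sums to be idempotent, which is the situation studied in [MP11].

### 5.3. Infinite Böhm Trees

**Theorem 5.8.** *Let $\mathcal T$ be any theory whose equations hold in the model of Section 3. Let $s,t$ be closed and finitely branching modulo $\mathcal T$. Then $s$ and $t$ are separable modulo $\mathcal T$ if and only if $[\![s]\!]\ne[\![t]\!]$.*

*Proof.* Separable terms have different interpretations by Proposition 3.2.

Conversely, suppose that $[\![s]\!]$ and $[\![t]\!]$ differ at a coefficient of weight $L$. By Lemma 5.3 we may assume that $s$ and $t$ are expansions of level $0$ for this $L$. Any two families are related by $\equiv_0$. Applying Lemma 3.3 at levels $L,\dots,0$ gives $[\![s]\!]\equiv_{L+1}[\![s^\circ]\!]$, and likewise for $t$. Hence $[\![s^\circ]\!]\ne[\![t^\circ]\!]$, so $s^\circ$ and $t^\circ$ are not convertible. By Lemma 5.5, $s$ and $t$ are separable. ∎

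The theorem applies to recursive definitions in which each unfolding exposes finitely many head normal forms, and these may contain sums and derivatives. It also covers every pure λ-term. Unsolvable pure terms have empty interpretation in the relational model [Man09], hence interpretation $0$ here. We may therefore let $\mathcal T$ equate them to $0$, and then all pure terms are finitely branching.

### 5.4. The Difference λ-Calculus

By conversion in $\lambda_\varepsilon$ we mean the least congruence containing the differential equivalence and the two reduction rules of [AO20], together with η. Its rules are those of $\lambda_{\mathrm{gen}}$ with a single operator $\mathrm D$ and with $\varepsilon$ in place of each $\varepsilon^k$, together with
$$\varepsilon^2\,\mathrm D(\mathrm D(s)\cdot t)\cdot e=\varepsilon\,\mathrm D(\mathrm D(s)\cdot t)\cdot e.\tag{3}$$
Although (3) mentions only second derivatives, it has a much stronger consequence.

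**Lemma 5.9.** *The calculus $\lambda_\varepsilon$ proves $\varepsilon^2z=\varepsilon z$.*

*Proof.* Let $s=\lambda x.\,x\,(x\,y)$. Then
$$
\begin{aligned}
\mathrm D(s)\cdot(\lambda v.z)&=\lambda x.\big((\mathrm D(x)\cdot z)(x\,y)+z\big),\\
\mathrm D(\mathrm D(s)\cdot(\lambda v.z))\cdot\mathbf I&=\lambda x.\big((\mathrm D(\mathrm D(x)\cdot z)\cdot y)(x\,y)+z\big).
\end{aligned}
$$
The last term applied to $0$ is convertible to $z$. Now use (3). ∎

The terms $\varepsilon^2z$ and $\varepsilon z$ are distinct irreducible canonical forms in the sense of [AO20], so those forms do not decide conversion. We have not used the confluence theorem of that paper.

By Lemma 5.9, erasing indices sends conversions of $\lambda_{\mathrm{gen}}$ to conversions of $\lambda_\varepsilon$. Setting $\varepsilon$ to $i\in\{0,1\}$ sends those in turn to conversions of $\lambda_i$, with $R=\mathbb N$. Write $s_i$ for the image of $s$. For $p,q\in\mathbb N[\varepsilon]$, Lemma 5.9 and Proposition 3.2 show that $p\,\mathbf I=q\,\mathbf I$ holds in $\lambda_\varepsilon$ exactly when $p$ and $q$ agree at $0$ and at $1$.

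**Theorem 5.10.** *Let $s,t$ be closed normal terms of $\lambda_\varepsilon$. Some context sends them to non-convertible multiples of $\mathbf I$ if and only if $s_0\ne t_0$ in $\lambda_0$ or $s_1\ne t_1$ in $\lambda_1$.*

*Proof.* Suppose a context sends $s,t$ to $p\,\mathbf I,q\,\mathbf I$. If $s_i=t_i$, then $p(i)=q(i)$. This proves one direction.

Conversely, suppose $s_i\ne t_i$. Read $s$ and $t$ in $\lambda_{\mathrm{gen}}$, with $\mathrm D_1$ for $\mathrm D$, and expand them as in the second part of Lemma 5.3. The images of these expansions in $\lambda_i$ are expansions of the same kind, with the same $L,N,M$. The proof of Lemma 5.5 gives arguments $\vec e$ that separate $s_i$ and $t_i$.

These arguments consist of the terms of Lemma 5.4 with simply-typed terms substituted for the $f$'s, followed by zeros and $\mathbf I$. So Lemmas 5.4 and 2.9 also apply in $\lambda_{\mathrm{gen}}$, and give $s\,\vec e=p\,\mathbf I$ and $t\,\vec e=q\,\mathbf I$ for some $p,q\in\mathbb N[\varepsilon]$. The same equations hold in $\lambda_\varepsilon$, and specialising them to $\lambda_i$ shows that $p(i)\ne q(i)$. ∎

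For example, $\lambda fx.\,\varepsilon(f\,x)$ and $\lambda fx.\,\varepsilon(f\,(\varepsilon x))$ cannot be separated in $\lambda_\varepsilon$. In $\lambda_{\mathrm{gen}}$, the arguments $\mathbf I,\mathbf I$ send them to $\varepsilon\,\mathbf I$ and $\varepsilon^2\,\mathbf I$.

## 6. Separating Simply-Typed Terms

With types, a variable always knows its arity and every term has a normal form. The price is that the base types must be instantiated, as in the pure calculus.

**Theorem 6.1.** *Let $s,t:\sigma$ be closed simply-typed terms of $\lambda_0$, $\lambda_1$ or $\lambda_{\mathrm{gen}}$ that are not convertible. There is a type $\rho$ such that, after replacing every base type by $\rho$, some closed term $C:\sigma[\rho]\to o\to o$ satisfies $C\,s=c\,\mathbf I$ and $C\,t=c'\,\mathbf I$ with $c\ne c'$.*

*Proof.* By Lemma 2.9 we may assume that $s$ and $t$ are normal. Use linearity and η to write each term and each of its components as a combination of terms
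$$\lambda y_1\dots y_n.\ y\langle A_1\rangle\cdots\langle A_m\rangle$$
whose bodies have base type. This process terminates, by induction on types for variables and then by induction on size for normal terms.

Give the $i$-th binder at depth $\ell$ the name $y_{\ell,i,\tau}$, where $\tau$ is its type. Choose $L$ so that no summand occurs at a depth greater than $L$. Define skeletons as in Definition 5.2, using variables $f_{y,\ell}$ whose arity is that of $y$.

The type of each position determines its binders, so skeletons can be decoded from the root downwards. As in Lemma 5.5, decoding respects the conversion to canonical form. Since $s\ne t$, the canonical forms of $s^*$ and $t^*$ are distinct.

Replace every base type by $V=(o^{L+1}\to o)\to o$. Put $E_{L+1}[a]=0\cdot(a\,0\cdots0)$, with as many arguments as are needed to reach type $o$. For $\ell\le L$, and for $a$ whose original type has argument types $\tau_1,\dots,\tau_n$, put
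$$E_\ell[a]=a\ \hat y_{\ell,1,\tau_1}\cdots\hat y_{\ell,n,\tau_n}\ \pi_\ell .$$
For a variable $y$ of depth $j$ and arity $m$, put
$$\hat y=\lambda a_1\dots a_m.\lambda g.\ g\ v_0\cdots v_L,$$
where $v_\ell=f_{y,\ell}\,E_{\ell+1}[a_1]\cdots E_{\ell+1}[a_m]$ if $\ell\ge j$, and $v_\ell=0$ otherwise.

These terms are well typed with $f_{y,\ell}:o^m\to o$, and $\hat y\,a_1\cdots a_m\,\pi_\ell=v_\ell$. This equation takes the place of (2), and the induction in Lemma 5.4 gives $E_0[s]=s^*$ and $E_0[t]=t^*$.

Finally, replace $o$ by $W$ and apply Proposition 4.3. We may take $\rho=V[W/o]$ and $C=\lambda a\,w.\ E_0[a][\hat F/f]\star_jw$. ∎

The simply-typed $\lambda_0$ with $R=\mathbb N$ has a sound interpretation in every differential λ-category, for every choice of objects for the base types [BEM10]. Call a class of such categories **complete** if every equation valid under all these interpretations is a conversion.

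**Corollary 6.2.** *A class of differential λ-categories is complete if and only if, for all natural numbers $m\ne n$, some category in the class has an object $A$ with $m\cdot\mathrm{id}_A\ne n\cdot\mathrm{id}_A$.*

*Proof.* If the condition fails for $m,n$, then $m\,\mathbf I=n\,\mathbf I$ is valid but is not a conversion.

Conversely, let $s\ne t$ be closed terms, and take $\rho$ and $c\ne c'$ from Theorem 6.1. Choose $A$ with $c\cdot\mathrm{id}_A\ne c'\cdot\mathrm{id}_A$. Interpreting $o$ by $A$ distinguishes $C\,s$ from $C\,t$. Hence interpreting every base type by the object that $\rho$ denotes distinguishes $s$ from $t$. ∎

In particular, a single differential λ-category is complete as soon as its hom-monoids are real vector spaces and are not all zero.

## 7. Conclusions and Future Work

We have shown that no equation between non-convertible normal terms can be added to the differential λ-calculus without identifying two scalars. The same is true for finite differences and for a generic step. Contexts in $\lambda_\varepsilon$ can observe only the two ends $\varepsilon=0$ and $\varepsilon=1$, whereas $\lambda_{\mathrm{gen}}$ keeps all powers of its infinitesimal apart.

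Our results stop at finite branching. A fixed point can produce infinitely many head normal forms of unbounded arity, and then no choice of $N$ and $M$ in Lemma 5.3 covers them all. Sums of this kind underlie Breuvart's counterexample for the relational model [Bre13]. We do not characterise separability for such terms, and we do not settle the full abstraction problem for idempotent sums. It would be interesting to know whether a summability condition, like the one available for probabilistic terms, can replace finiteness in Theorem 5.8.
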